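\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\vc}{v_{crit}}
\newcommand{\vm}{v_{max}}

\begin{document}

\title{The Ground States of Strings on AdS Wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lowest energy of a classical open string passing through the AdS wormhole of Gauss-Bonnet gravity, for every total momentum $P$ and every separation $L$ of the charges at its ends. The minimum is taken over all string configurations, with no ansatz. Every ground state moves steadily, but at large momentum it belongs to a new family of strings, which overshoot one of the D-branes and fold back at the speed of light. The energy is linear in $P$ and in $L$, up to a term logarithmic in $P$ and a uniformly bounded remainder. The speed of a pair at the same location is not monotonic in its momentum. Below a sharp threshold in the mass of one charge, it rises to the known speed limit and then falls. Above the threshold there is a first-order transition. For heavy charges at rest we give the potential in closed form at all distances, together with an exact formula for the distance at which two pairs exchange partners.
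\end{abstract}

\section{Introduction and summary}

In the AdS/CFT correspondence \cite{maldacena}, the endpoints of an open string represent charges in a strongly-coupled gauge theory, and the energy of the string gives their interaction \cite{wilson}. A traversable wormhole has two boundaries, so a string can join charges that belong to two different field theories. We study such strings on the vacuum wormhole of five-dimensional Einstein-Gauss-Bonnet theory \cite{dot},
\be\label{metric}
ds^2=\ell^2\big(-a^2dt^2+d\rho^2+b^2d\Sigma_3^2\big)\,,\qquad a=\cosh(\rho-\rho_0)\,,\qquad b=\cosh\rho\,,
\ee
with $\Sigma_3=S^1\times H_2/\Gamma$. The coordinate along the circle is $x$. We unwrap it, so that separations include windings. A type 1 charge is an endpoint on a D-brane at $\rho=-\rho_1$ and a type 2 charge is an endpoint at $\rho=\rho_2$. The holographic reading of this background is a working assumption (see \cite{arias} for correlation functions). Our results concern classical Nambu-Goto strings and do not depend on it.

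These strings were first examined by Ali, Ruiz, Saint-Victor and V\'azquez-Poritz \cite{ali1,ali2}. They found that charges of different types have the potential $\frac12kL^2$ at small separation, and that two charge-anticharge pairs exchange partners beyond a critical distance. For steady motion they identified two special speeds,
\be
\vc=e^{-\rho_0}\,,\qquad \vm=\frac{\cosh(\rho_2-\rho_0)}{\cosh\rho_2}\,,
\ee
the second of which is a speed limit. Later work treated other wormholes. L\"u, V\'azquez-Poritz and Zhang \cite{lu} obtained a quartic correction to the spring potential and trailing strings. Static strings on thin-shell wormholes were analyzed in \cite{chernicoff}, and Wilson loops on Euclidean wormholes in \cite{betzios}.

The real-time strings in these works are found from a static or steadily-moving ansatz, which leaves open whether they have the least energy for their momentum. On the background (\ref{metric}) they cannot always do so. For $\rho_0\neq0$, the moving strings of \cite{ali1,ali2} that join the two branes reach the speed limit at a \emph{finite} momentum, and none of them carries more.

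We solve the minimization problem for all momenta and separations. We take $\rho_0>0$, $\rho_1>0$ and $\rho_2>\rho_0/2$. The sign of $\rho_0$ is a convention, and the last condition excludes only light type 2 charges. Energies and momenta are in units of $T_0\ell^2=\sqrt\lambda/2\pi$. Our main result is that the least energy of any string with momentum $P\ge0$ along $x$ and endpoint separation $L\geq0$ is
\be\label{main}
E(P,L)=\min_{m\ge\rho_2}\ \max_{v,\,C}\Bigg[vP+CL+\Big(\int_{-\rho_1}^{m}+\int_{\rho_2}^{m}\Big)d\rho\,\sqrt{\big(a^2-v^2b^2\big)\Big(1-\frac{C^2}{a^2b^2}\Big)}\,\Bigg]\,,
\ee
where $0\le v\le a(m)/b(m)$ and $0\le C\le\cosh^2(\rho_0/2)$. The minimum is attained only by steadily-moving strings with speed $v$, force $C$ and outermost point $\rho=m$. Those with $m=\rho_2$ are the strings of \cite{ali1,ali2}. Those with $m>\rho_2$ pass the type 2 brane and fold back to it. It follows from (\ref{main}) that
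\be\label{law}
E(P,L)=e^{-\rho_0}P+\cosh^2(\rho_0/2)\,L+\kappa\ln(1+P)+O(1)\,,\qquad \kappa=\sqrt{\tfrac12(1-e^{-2\rho_0})}\,,
\ee
with a remainder that is bounded uniformly in $P$ and $L$.

For $L=0$ we find a sharp threshold $\rho_1^*(\rho_0,\rho_2)$ in the mass parameter of the type 1 charge. If $\rho_1<\rho_1^*$, the dispersion relation is analytic. The speed rises with momentum to $\vm$ and then \emph{decreases} to $\vc$, so the speed limit is an inflection point of $E(P,0)$. If $\rho_1>\rho_1^*$, there is a momentum at which the ground state jumps and the speed drops discontinuously. For a heavy type 2 charge,
\be\label{threshold}
e^{\rho_1^*}=\frac{27}{4}\,(\cosh\rho_0)^{3/2}\,e^{4\rho_2-5\rho_0/2}\,\big(1+o(1)\big)\,,\qquad \rho_2\to\infty\,.
\ee
As $\rho_1\to\infty$, the greatest speed of any such ground state tends to $\vc$.

For heavy charges at rest, we find that the whole potential is $\cosh^2(\rho_0/2)$ times a single function of $L$, which we give in closed form. We also show that two pairs exchange partners at exactly one distance. For heavy charges this distance is a nondecreasing function of $\rho_0$ and stays between two explicit constants.

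Several ingredients have precedents. Our basic inequality is a Hamiltonian bound of Bogomolny type, in the spirit of \cite{ggt}. The tension at large $L$ is the one expected from the confinement criterion of \cite{kss}. A fold moving at the speed of light, with a logarithm in the energy, is familiar from spinning strings \cite{gkp}. Cusps on steadily-moving strings, and the speed limit set by the position of an endpoint, appear for black hole backgrounds in \cite{argyres}. The local speed of light also fixes the limiting velocity of holographic mesons \cite{mmt,ejaz}. To our knowledge, the formula (\ref{main}), the folded strings on this wormhole and the consequences listed above are new.

\section{Generalities}

Let $\delta=\rho_0/2$ and $\sigma=\cosh^2\delta$. The local speed of light along $x$, and the tension of a string lying along $x$, are
\be
c=\frac ab=\cosh\rho_0-\sinh\rho_0\tanh\rho\,,\qquad f=ab=\sigma+\sinh^2(\rho-\delta)\,.
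\ee
The function $c$ decreases strictly from $e^{\rho_0}$ to $\vc$, with $c(\delta)=1$ and $c(\rho_2)=\vm$. Thus $\vc<\vm<1$. (The first inequality appears reversed in \cite{ali1,ali2}.)

A state of the string at a given time is a Lipschitz curve $X(s)$, $0\le s\le1$, running from $\rho=-\rho_1$ to $\rho=\rho_2$, together with an integrable momentum density $p(s)$ that obeys the constraint $p\cdot X'=0$. Its energy, momentum and separation are
\be
H=\int ds\ a\sqrt{|p|^2+|X'|^2}\,,\qquad P=\int ds\ p_x\,,\qquad L=\int ds\ x'\,,
\ee
where norms refer to $d\rho^2+b^2d\Sigma_3^2$. The curve may bend in any direction, including along $H_2$. We allow $X'$ to vanish on intervals, so that momentum may be concentrated at a point, as in \cite{ficnar}. We define $E(P,L)$ to be the infimum of $H$ at given $P$ and $L$, and call a state which attains it a ground state. Reflection of $x$ and reversal of $p$ allow us to take $P,L\ge0$.

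All of our bounds come from one local inequality. Set
\be
h=a^2-v^2b^2\,,\qquad W(\rho;v,C)=\sqrt h\,\sqrt{1-C^2/f^2}\,.
\ee
Then, at any point where $0\le v\le c$ and $0\le C\le f$,
\be\label{ineq}
a\sqrt{|p|^2+|X'|^2}\ \ge\ v\,p_x+C\,x'+W\,|\rho'|\,.
\ee
This is clear if $X'=0$. Otherwise, let $\alpha=v/c$ and $\beta=C/f$, and let $\vartheta$ be the angle between $X'$ and the $x$ direction. We have $bx'=|X'|\cos\vartheta$ and $|\rho'|\le|X'|\sin\vartheta$, while the constraint gives $p_x/b\le|p|\sin\vartheta$. Two applications of the Cauchy-Schwarz inequality yield
\begin{align}
\sqrt{|p|^2+|X'|^2}&\ge\alpha|p|\sin\vartheta+|X'|\sqrt{\cos^2\vartheta+(1-\alpha^2)\sin^2\vartheta}\nonumber\\
&\ge\alpha|p|\sin\vartheta+|X'|\Big(\beta\cos\vartheta+\sqrt{(1-\alpha^2)(1-\beta^2)}\,\sin\vartheta\Big)\,.
\end{align}
Multiplying by $a$ gives (\ref{ineq}).

We will also need the cases of equality, for $C<f$. If $v<c$, the two steps are equalities when
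\[
\frac{|p|}{|X'|}=\frac{\alpha\sin\vartheta}{\sqrt{1-\alpha^2\sin^2\vartheta}}\,,\qquad \cot\vartheta=\beta\,\sqrt{\frac{1-\alpha^2}{1-\beta^2}}\,.
\]
Hence (\ref{ineq}) is saturated precisely when $X'$ and $p$ have no components along $H_2$ and
\be\label{equality}
x'=-\partial_CW\,|\rho'|=\frac{C\sqrt h}{f\sqrt{f^2-C^2}}\,|\rho'|\,,\qquad
p_x=-\partial_vW\,|\rho'|=\frac{vb^2}{\sqrt h}\sqrt{1-\frac{C^2}{f^2}}\ |\rho'|\,,
\ee
with $p=0$ wherever $X'=0$. If $v=c$ and $X'\neq0$, the second step forces $\cos\vartheta=0$, and the first step is then strict. So for $v=c$, equality requires $X'=0$, with $p$ pointing along $x$.

\section{Static strings}

In this section we only use $v=0$, and $\rho_0=0$ is allowed.

\subsection{Strings through the wormhole}

Integrating (\ref{ineq}) along the string gives, for every $0\le C\le\sigma$,
\be
H\ge CL+\int_{-\rho_1}^{\rho_2}d\rho\ a\sqrt{1-C^2/f^2}\,.
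\ee
The static string of \cite{ali1,ali2} obeys (\ref{equality}) and saturates this bound. Its separation increases with $C$ and diverges as $C\to\sigma$, since $f-\sigma$ has a double zero between the branes. Thus $E(0,L)$ is the maximum of the right-hand side over $C$. It is strictly convex in $L$, with a slope $C$ that rises from $0$ to $\sigma$.

The dependence on $\rho_0$ simplifies if we set $\sinh(\rho-\delta)=\sqrt\sigma\,\xi$. Then
\be\label{xi}
f=\sigma(1+\xi^2)\,,\qquad a\,d\rho=\sigma\big(1-\chi(\xi)\big)\,d\xi\,,\qquad \chi(\xi)=\frac{\xi\sinh\delta}{\sqrt{1+\sigma\xi^2}}\,.
\ee
Let $V(L)$ be the limit of $E(0,L)-E(0,0)$ as $\rho_1,\rho_2\to\infty$. The odd function $\chi$ drops out, and with $C=\sigma\gamma$ we have
\be\label{V}
V(L)=\sigma\max_{0\le\gamma\le1}\Bigg[\gamma L-\int_{-\infty}^\infty d\xi\,\Bigg(1-\sqrt{1-\frac{\gamma^2}{(1+\xi^2)^2}}\,\Bigg)\Bigg]\,.
\ee
The limit is uniform in $\gamma$, because the integrand is largest at $\gamma=1$. There the substitution $y^2=2+\xi^2$ evaluates the integral as
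\be\label{B}
B=2\sqrt2-2\ln(1+\sqrt2)\,.
\ee
At the maximum of (\ref{V}), writing $Y=\gamma^2/(1+\xi^2)^2$,
\[
\gamma L=\int d\xi\ Y(1-Y)^{-1/2}\,,\qquad V=\sigma\int d\xi\,\big[(1-Y)^{-1/2}-1\big]\,.
\]
We expand in $Y$ and use $\int d\xi\,(1+\xi^2)^{-n}=\sqrt\pi\,\Gamma(n-\frac12)/\Gamma(n)$. The series sum to
\be
L=\frac{\pi\gamma}{2}\ {}_3F_2\big(\tfrac12,\tfrac34,\tfrac54;1,\tfrac32;\gamma^2\big)\,,\qquad
V=\frac{\pi\sigma\gamma^2}{4}\ {}_2F_1\big(\tfrac34,\tfrac54;2;\gamma^2\big)\,,
\ee
for $0\le\gamma<1$. In particular,
\be
V=\sigma\Big(\frac{L^2}{\pi}-\frac{5L^4}{8\pi^3}+\cdots\Big)\quad (L\to0)\,,\qquad V=\sigma(L-B)+o(1)\quad(L\to\infty)\,.
\ee
The spring of \cite{ali1,ali2} therefore softens continuously into a flux tube, and the asymmetry of the wormhole only changes the overall strength of the potential.

\subsection{Two pairs of charges}

Now place a charge and an anticharge at $x=0$ and $x=L$ on the type 1 brane, and the oppositely charged pair at the same positions on the type 2 brane. Two straight strings can join them at a cost of $2E(0,0)$. The alternative is to join each pair on its own side.

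For the type 2 pair, let $r$ be the larger of $\delta$ and the least value of $\rho$ on the string. Applying (\ref{ineq}) with $C=f(r)$ shows that the energy is at least
\be\label{U}
U_2(L)=\min_{\delta\le r\le\rho_2}\Big[f(r)L+2\int_r^{\rho_2}d\rho\ a\sqrt{1-f(r)^2/f^2}\,\Big]\,.
\ee
The derivative of the bracket is $f'(r)\big(L-L_U(r)\big)$, where $L_U(r)$ is the width of the U-shaped string that turns at $r$. This width diverges as $r\to\delta$ and vanishes as $r\to\rho_2$. For $L>0$ the minimum is thus interior and has $L_U(r)=L$, so that the U-shaped string attains (\ref{U}). The same argument gives $U_1(L)$, with $-\rho_1\le r\le\delta$. Adding the two,
\be
U_1+U_2-2E(0,0)=\min_{r_1,r_2}\Big[\big(f(r_1)+f(r_2)\big)L-2\int_{-\rho_1}^{\rho_2}d\rho\ a\,\psi\Big]\,,
\ee
where $\psi=1$ between the turning points and $\psi=1-\sqrt{1-f(r_j)^2/f^2}$ beyond the turning point $r_j$. This changes sign exactly once, at
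\be
L_{crit}=\max_{r_1,r_2}\ \frac{2}{f(r_1)+f(r_2)}\int_{-\rho_1}^{\rho_2}d\rho\ a\,\psi\,.
\ee
For heavy charges, monotone convergence and (\ref{xi}) give
\be\label{Lcrit}
L_{crit}=\sup_{\eta_1,\eta_2\ge0}\ \frac{2}{2+\eta_1^2+\eta_2^2}\int_0^\infty d\xi\,\Big[\psi_{\eta_1}+\psi_{\eta_2}+\chi\,(\psi_{\eta_1}-\psi_{\eta_2})\Big]\,,
\ee
where $\psi_\eta=1$ for $\xi\le\eta$ and $\psi_\eta=1-\sqrt{1-(1+\eta^2)^2/(1+\xi^2)^2}$ for $\xi>\eta$.

Since $\psi_\eta$ increases with $\eta$, we may restrict the supremum to $\eta_1\ge\eta_2$. For $\xi>0$, the function $\chi$ lies in $[0,1)$ and increases with $\rho_0$. Hence $L_{crit}$ is a nondecreasing function of $\rho_0$.

The choice $\eta_1=\eta_2=0$ gives $L_{crit}\ge B$. In the other direction, the integrand is at most $2\psi_{\eta_1}$. The substitution $1+\xi^2=(1+\eta^2)(1+y^2)$, for which $d\xi\le\sqrt{1+\eta^2}\,dy$, gives $\int_0^\infty\psi_\eta\,d\xi\le\eta+\frac12B\sqrt{1+\eta^2}$. Therefore $L_{crit}\le\sup_\eta\,(4\eta+2B\sqrt{1+\eta^2})/(2+\eta^2)$, and
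\be
B\le L_{crit}\le B+\sqrt2
\ee
for every $\rho_0$, even though the tension $\sigma$ grows without bound.

\section{Steadily-moving strings}

\subsection{Direct and folded strings}

In conformal gauge, with worldsheet coordinates $(\tau,\zeta)$, consider
\be\label{conformal}
t=\tau+\int d\zeta\,\frac{vC}{a^2}\,,\qquad x=v\tau+\int d\zeta\,\frac{C}{b^2}\,,\qquad \rho=\rho(\zeta)\,,
\ee
at a fixed point of $H_2$. The equations for $t$ and $x$ and the constraint $\partial_\tau X\cdot\partial_\zeta X=0$ hold identically. The radial equation and the remaining constraint are
\be\label{radial}
\frac{d^2\rho}{d\zeta^2}=\frac12\,\partial_\rho W^2\,,\qquad\Big(\frac{d\rho}{d\zeta}\Big)^2=W^2=a^2-v^2b^2-\frac{C^2}{b^2}+\frac{v^2C^2}{a^2}\,.
\ee
Take $0\le v\le\vm$ and $0\le C<\sigma$, and start at $\rho=-\rho_1$ with $\rho$ increasing. If we stop on first reaching $\rho_2$, we obtain the straight or curved string of \cite{ali1,ali2}. We call this the direct string and assign it $m=\rho_2$.

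For $\vc<v<\vm$ there is a second possibility. The function $W^2$ has a simple zero at the point $m>\rho_2$ where $c(m)=v$. The solution of (\ref{radial}) turns around analytically there and returns to $\rho_2$. We call this the folded string. Its tip moves at the local speed of light. At fixed $t$ we have $dx/d\zeta=Ch/f^2$, so the tip is a fold for $C=0$ and a cusp for $C>0$.

Both kinds of string have the profile (\ref{equality}). Their momentum per unit $\rho$ is $vb^2/\sqrt{h+f^2(dx/d\rho)^2}$, which also agrees with (\ref{equality}). They therefore saturate (\ref{ineq}). Let us write
\be
\int_m\equiv\int_{-\rho_1}^md\rho+\int_{\rho_2}^md\rho\,,\qquad F_m(v,C)=\int_mW\,,\qquad \cP_m=-\partial_vF_m\,,\qquad\cL_m=-\partial_CF_m\,.
\ee
Then the steady strings have
\be\label{steady}
P=\cP_m(v,C)\,,\qquad L=\cL_m(v,C)\,,\qquad H=vP+CL+F_m(v,C)\,.
\ee

Two properties will be important. First, $h$ is bounded below by a positive multiple of $m-\rho$, so $\cP_m$ is finite and continuous up to $v=c(m)$. Second, $h(\delta)>0$ because $v<1$, so $\cL_m$ increases from $0$ to $\infty$ as $C$ goes from $0$ to $\sigma$. Thus, at every speed up to $\vm$, charges of different types can have any separation. With $\rho_2>\rho_0/2$ there is no gap in $L$, and the upper bound on $L$ mentioned in \cite{ali1,ali2} is absent.

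\subsection{Ground states}

We will now prove (\ref{main}). Define
\be\label{Em}
E_m(P,L)=\max\big[vP+CL+F_m(v,C)\big]\,,\qquad 0\le v\le c(m)\,,\quad0\le C\le\sigma\,.
\ee
Consider an arbitrary state, and let $m\ge\rho_2$ be the largest value of $\rho$ on it. For $(v,C)$ in the rectangle in (\ref{Em}), the inequality (\ref{ineq}) holds along the whole string. The curve covers $[-\rho_1,\rho_2]$ at least once and $[\rho_2,m]$ at least twice. Therefore
\be\label{lower}
H\ge E_m(P,L)\,.
\ee
The function $E_m$ is continuous in $m$, and $E_m\ge F_m(0,0)\to\infty$ as $m\to\infty$, so it has a minimum. We must show that this minimum is the energy of a steady string with the given $P$ and $L$.

The Hessian of $\sqrt{(1-\alpha^2)(1-\beta^2)}$ has negative diagonal entries and determinant $(1-\alpha^2\beta^2)/[(1-\alpha^2)(1-\beta^2)]>0$. So $F_m$ is strictly concave, and the maximum in (\ref{Em}) occurs at a unique point. Since $\cL_m$ takes all nonnegative values, this point has $C<\sigma$ and $\cL_m=L$. It also has
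\be\label{kkt}
\cP_m=P\quad\mbox{if}\quad v<c(m)\,,\qquad\qquad\cP_m\le P\quad\mbox{if}\quad v=c(m)\,.
\ee

To vary $m$, put $v=\theta c(m)$, so that $(\theta,C)$ ranges over a fixed compact set. We use Danskin's theorem \cite{danskin}: if a function and its $m$-derivative are continuous, and its maximum over such a set is attained at a unique point, then the derivative of the maximum equals the $m$-derivative at that point. This gives
\be\label{dEm}
\frac{dE_m}{dm}=\theta\,c'(m)\,(P-\cP_m)+2W(m;v,C)\,.
\ee
Suppose now that $m$ minimizes $E_m$. There are two cases.

If $v<c(m)$, the first term in (\ref{dEm}) vanishes and the second is positive. This is only possible at the endpoint $m=\rho_2$, and $(v,C)$ then describes a direct string.

If $v=c(m)$, the second term vanishes. The first is negative unless $\cP_m=P$, and a negative derivative is impossible at a minimum. So $\cP_m=P$, and $(v,C)$ describes a folded string, or the direct string at the speed limit if $m=\rho_2$.

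In both cases (\ref{steady}) shows that the string has momentum $P$, separation $L$ and energy $E_m$. Together with (\ref{lower}), this establishes (\ref{main}).

There are no other ground states. By (\ref{lower}), the outermost point of a ground state minimizes $E_m$, and (\ref{ineq}) is saturated almost everywhere for the corresponding $(v,C)$. Since $W>0$ for $\rho<m$, the coordinate $\rho$ must run monotonically from $-\rho_1$ to $m$ and back to $\rho_2$. The equality conditions then fix the shape and the momentum density, apart from a possible lump of momentum at $\rho=m$. The lump is absent because $\cP_m=P$. Up to reparametrization and its position in $\Sigma_3$, the state is the steady string.

\subsection{Large momentum and separation}

The function $F_m$ decreases with $C$. Using $\sqrt h\le a$ together with (\ref{xi}) and (\ref{B}), we have $F_m(v,0)-F_m(v,\sigma)\le2\sigma B$. The bound $CL\le\sigma L$ and the trial value $C=\sigma$ in (\ref{Em}) then give
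\be\label{sandwich}
E(P,0)+\sigma L-2\sigma B\le E(P,L)\le E(P,0)+\sigma L
\ee
for all $P$ and $L$.

It remains to find $E(P,0)$ at large $P$. Since $\cP_m$ is bounded when $m$ is bounded, the ground state is folded, with $m\to\infty$. For $v=c(m)$ and $0\le\rho\le m$,
\be
h=\sinh\rho_0\,(c+v)\,\frac{\cosh\rho\,\sinh(m-\rho)}{\cosh m}=\kappa^2\big(1-e^{-2(m-\rho)}\big)\big(1+O(e^{-2\rho})\big)\,,
\ee
uniformly in $m$, where $\kappa^2=\vc\sinh\rho_0$. Integrating, we find
\be
F_m=2\kappa m+O(1)\,,\qquad P=\frac{\vc}{2\kappa}\,e^{2m}+O(m)\,,
\ee
while $v-\vc=2\sinh\rho_0\,e^{-2m}(1+o(1))$. Hence
\be\label{largeP}
v=\vc+\frac\kappa P\,\big(1+o(1)\big)\,,\qquad E(P,0)=\vc P+\kappa\ln P+O(1)\,.
\ee
Combining this with (\ref{sandwich}) proves (\ref{law}).

These bounds also constrain time-dependent strings. If the endpoints slide freely along $\Sigma_3$, then $H$ and $P$ are conserved. For as long as the motion exists, we must have $E(|P|,|L(t)|)\le H$, and in particular
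\be
|L(t)|\le\frac{H-E(|P|,0)}{\sigma}+2B\,.
\ee
The two charges are thus confined in any motion, however strongly the string is excited.

\subsection{The speed of the pair}

We will now set $L=0$, so that $C=0$ and no external force acts along $x$. The steady strings form a single family. Along the direct branch, $v$ rises from $0$ to $\vm$ and $P$ rises to a finite value $P_*$. Along the folded branch, $v$ falls from $\vm$ to $\vc$. On both branches $dF_m=-P\,dv$, so that $dH=v\,dP$. The question is whether $P$ keeps increasing along the folded branch.

It is convenient to use $c$ as the radial coordinate, with the endpoints at $c_1=c(-\rho_1)$ and $c_2=\vm$. Define
\be
G(c)=\frac{ab^2}{\sinh\rho_0}=\frac{c\,\sinh^2\rho_0}{\big[(c-e^{-\rho_0})(e^{\rho_0}-c)\big]^{3/2}}\,,\qquad I(v;u)=\int_v^u\frac{v\,G(c)\,dc}{c\sqrt{c^2-v^2}}\,.
\ee
The derivative $G'$ has the sign of $2c^2-c\cosh\rho_0-1$. So $G$ has a single minimum and decreases for $c\le1$. For $v>\vc$ the momentum is
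\be
P=I(v;c_1)\pm I(v;c_2)\,,
\ee
with the upper sign for folded strings and the lower sign for direct ones.

The two branches join analytically. Indeed, with $q=\pm\sqrt{c_2^2-v^2}$ we have
\be
\pm I(v;c_2)=v\int_0^q dy\ \frac{G\big(\sqrt{v^2+y^2}\big)}{v^2+y^2}\,,
\ee
so $P$ and $v$ are analytic in $q$, with $dP/dq>0$ at $q=0$.

Rescaling $c$ by $v$ before differentiating gives
\be\label{dI}
\partial_vI(v;u)=\int_v^u\frac{G'(c)\,dc}{\sqrt{c^2-v^2}}-\frac{G(u)}{\sqrt{u^2-v^2}}\,.
\ee
On the folded branch, therefore,
\be\label{D}
D(v)\equiv\frac{dP}{dv}=2\,\partial_vI(v;c_2)+\int_{c_2}^{c_1}\frac{c\,G(c)\,dc}{(c^2-v^2)^{3/2}}\,.
\ee
The first term is negative and does not involve $\rho_1$. The second satisfies
\be\label{mono}
\frac{\partial D}{\partial\rho_1}=\frac{b\,c^2}{(c^2-v^2)^{3/2}}\bigg|_{\rho=-\rho_1}\ge e^{-\rho_0}\cosh\rho_1\,.
\ee

If $G(c_1)\le2G(c_2)$, then $G\le2G(c_2)$ on $[c_2,c_1]$. The second term in (\ref{D}) is then less than $2G(c_2)/\sqrt{c_2^2-v^2}$, and (\ref{dI}) gives $D<0$ for all $v$. Explicitly, this condition is
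\be\label{sufficient}
\cosh(\rho_1+\rho_0)\cosh^2\rho_1\le2\cosh(\rho_2-\rho_0)\cosh^2\rho_2\,.
\ee
It holds strictly at $\rho_1=0$, since the right-hand side is at least $2\cosh^3\delta>\cosh\rho_0$. On the other hand, (\ref{mono}) shows that $D(v)$ increases strictly and without bound with $\rho_1$. Consequently there is a unique $\rho_1^*\in(0,\infty)$ such that $D<0$ on all of $(\vc,\vm)$ when $\rho_1<\rho_1^*$, while $D>0$ somewhere when $\rho_1>\rho_1^*$.

\medskip
\noindent\emph{Below the threshold.} For $\rho_1<\rho_1^*$, the momentum increases with nonzero derivative along the entire family, and it is unbounded. There is exactly one steady string for each $P$, and it must be the ground state. Thus $E(P,0)$ is real-analytic. Its slope $v$ rises strictly to $\vm$ at $P=P_*$ and then falls strictly to $\vc$.

The spring survives at every momentum. Wherever $E$ is differentiable in $L$ we have $\partial_LE=C$, because $E\le E_m$ with equality at the minimizing $m$. Also, $E$ is Lipschitz in $L$. As $L\to0$, the parameters $(m,v,C)$ of any ground state tend to those of the unique ground state at $L=0$. Using $L=\cL_m$, we obtain
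\be
E(P,L)=E(P,0)+\tfrac12k(P)L^2+o(L^2)\,,\qquad \frac1{k(P)}=\int_m\frac{\sqrt h}{f^2}\,.
\ee
At $P=0$ this is the force constant of \cite{ali1,ali2}.

\medskip
\noindent\emph{Above the threshold.} For $\rho_1>\rho_1^*$, choose $m_0>\rho_2$ with $D(c(m_0))>0$. The momentum of the folded string decreases with $m$ near $m_0$. We claim that $m_0$ never minimizes $E_m$. If it did, $P$ would be the momentum of the folded string at $m_0$. For slightly larger $m$ we would have $P>\cP_m(c(m),0)$, and (\ref{kkt}) and (\ref{dEm}) would give $dE_m/dm<0$, which is a contradiction.

Now consider the set of momenta with a minimizer below $m_0$, and the set with a minimizer above $m_0$. Both are closed, by the continuity of $E_m$ and the claim just proved. The first contains $P=0$, the second contains all large $P$, and together they cover $[0,\infty)$. They must therefore intersect.

At a common momentum there are two ground states, with $m_-<m_0<m_+$. Since $\cP_m(v,0)$ increases with both $m$ and $v$, their speeds satisfy $v_->v_+$. The energy lies below both $E_{m_-}$ and $E_{m_+}$, and touches them where their slopes are $v_-$ and $v_+$. So $E(P,0)$ has a corner, and the transition is of first order. This argument does not determine the number of corners.

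\medskip
\noindent\emph{A heavy type 2 charge.} We will now derive (\ref{threshold}). Let $\rho_2\to\infty$ at fixed $\rho_0$. Then $\epsilon\equiv\vm-\vc=2\sinh\rho_0\,e^{-2\rho_2}(1+o(1))$, and (\ref{sufficient}) shows that $\rho_1^*\to\infty$. Split $D=D_0+D_1$, where
\be
D_0=\partial_vI(v;c_2)+\partial_vI(v;1)\,,\qquad D_1=\int_{-\rho_1}^\delta\frac{b\,c^2\,d\rho}{(c^2-v^2)^{3/2}}\,.
\ee
The integral $D_1$ is dominated by its lower end. As $\rho_1,\rho_2\to\infty$, uniformly in $v$,
\be\label{D1}
D_1=\frac{e^{\rho_1+2\rho_0}}{2\,(2\sinh2\rho_0)^{3/2}}\,\big(1+o(1)\big)\,.
\ee
For $D_0$, put $z=c-\vc$ and $z_0=v-\vc=\epsilon(1-y^2)$, with $0<y<1$. For $v\le c\le1$,
\be
\frac{G}{\sqrt{c+v}}=\frac\kappa4\,z^{-3/2}\big(1+O(z)\big)\,,\qquad\frac{G'}{\sqrt{c+v}}=-\frac{3\kappa}8\,z^{-5/2}\big(1+O(z)\big)\,.
\ee
With only the leading terms kept, (\ref{dI}) is the $z_0$-derivative of
\be
\frac\kappa4\int_{z_0}^{z_1}\frac{dz}{z^{3/2}\sqrt{z-z_0}}=\frac{\kappa}{2z_0}\sqrt{1-\frac{z_0}{z_1}}\,,\qquad z_1=u-\vc\,.
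\ee
For $u=c_2$ we have $z_1=\epsilon$. Both terms in (\ref{dI}) are negative, so the relative error is $O(\epsilon)$. For $u=1$ we may replace $z_1$ by $\infty$. The total error is then $O(1/z_0)$, against a leading term of order $1/z_0^2$. Hence, uniformly in $y$,
\be\label{D0}
D_0=\big(1+O(\epsilon)\big)\,\frac{d}{dz_0}\,\frac{\kappa(1+y)}{2z_0}=-\frac{\kappa\,\big(1+O(\epsilon)\big)}{4\epsilon^2\,y(1-y)^2}\,.
\ee
The maximum of $y(1-y)^2$ is $4/27$. So $D$ first becomes positive when $D_1=27\kappa(1+o(1))/(16\epsilon^2)$, and (\ref{D1}) turns this into (\ref{threshold}).

\medskip
\noindent\emph{A heavy type 1 charge.} Finally, let $\rho_1\to\infty$ at fixed $\rho_0$ and $\rho_2$. Fix $\vc<v'<v''<\vm$ and let $c(m')=v'$. Consider any steady string with $v\ge v''$, for which $m<m'$. We suppress the argument $C=0$. As in (\ref{mono}), $\partial_u\cP_m(u)\ge e^{-\rho_0}\sinh\rho_1$. The differences $F_{m'}(v')-F_m(v')$ and $\cP_{m'}(v')-\cP_m(v')$ are integrals over $[m,m']$, and are bounded independently of $\rho_1$.

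For large $\rho_1$ we thus have $P=\cP_m(v)>\cP_{m'}(v')$, so the maximum that defines $E_{m'}$ lies at $v'$. It follows that
\be
H-E_{m'}(P,0)=\int_{v'}^vdu\,\big(\cP_m(v)-\cP_m(u)\big)-O(1)\ge\tfrac12(v''-v')^2e^{-\rho_0}\sinh\rho_1-O(1)\,.
\ee
This is positive for large $\rho_1$, so no ground state has $v\ge v''$. Since $v''$ can be arbitrarily close to $\vc$, and ground states of large momentum have $v>\vc$, the greatest ground-state speed tends to $\vc$.

The two speeds of \cite{ali1,ali2} therefore play different roles. No steady string between the branes can move faster than $\vm$. The lower speed $\vc$ is analogous to a Landau critical velocity: above it, a sufficiently heavy type 1 charge can lower the total energy by passing momentum through the wormhole to a fold on the other side.

\end{document}
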